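\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent\underline{Proof}: }{\hfill$\square$\par\medskip}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{The quota structure of strategy-proof rules\\ on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the structure of anonymous strategy-proof rules away from ties on every domain of strict preferences, without unanimity or any richness condition. With $m$ alternatives, the profiles whose margin of victory is at least $6(m+1)$ agents split into disjoint cells. Each cell consists exactly of the profiles at which its winner reaches one quota against each rival. The other profiles have probability $O(1/\sqrt n)$ in a society of $n$ agents, and any anonymous rule can be hidden among them. For large societies we obtain a complete characterization: the limits of strategy-proof rules without influential agents are exactly the tilings of the simplex of preference distributions by cells whose walls are pairwise votes. Every strategy-proof rule, anonymous or not, is typically close to such a tiling once a bounded number of agents have been questioned.

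\medskip
\noindent\textit{JEL-Numbers:} D71, D72.
\end{abstract}

\section{Introduction}

A society that selects one alternative from a finite set would like to use a {\it strategy-proof} rule, one under which nobody gains by misreporting her preference. If all rankings are admissible, such a rule is dictatorial or has only two outcomes (Gibbard \cite{Gib}, Satterthwaite \cite{Sat}). Restricted domains allow other rules, but the known characterizations are each tied to a class of domains: single-peaked, separable, or connected in some sense.

Alcalde-Unzu and Vorsatz \cite{AUV} ask what the strategy-proof rules on {\it all} strict domains have in common. They prove that the impossibility persists when each agent's admissible rankings are the linear extensions of a partial order. Hence, once every agent has disclosed enough of her ranking, what remains of a strategy-proof rule is dictatorial or has two outcomes. They leave open how these subrules fit together. This is where most of the structure lies: there can be exponentially many subrules in the number of agents, and if entire rankings are disclosed, all of them are constant.

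This paper gives a global description that is valid on every strict domain shared by the agents. It has three parts. ($i$) Except when a few agents can overturn the outcome, an anonymous strategy-proof rule is {\it exactly} a system of pairwise quotas. Here ``a few'' means fewer than $6(m+1)$, whatever the domain and the size of the society, and the exceptional profiles are rare. ($ii$) For large societies this becomes a necessary and sufficient condition: the strategy-proof rules are the {\it quota tilings} of the set of preference distributions. ($iii$) Without anonymity, it is enough to question a bounded number of agents for the remaining subrule to be, with high probability, close to a quota tiling.

Two domains on the alternatives $x,y,z$ illustrate the description. Write $n_{xy}$ for the share of agents who prefer $x$ to $y$.
\begin{itemize}
\item[(a)] On the single-peaked domain $\{xyz,yxz,yzx,zyx\}$, fix $q,q'$ with $q+q'\geq1$. Select $x$ if $n_{xy}>q$, select $z$ if $n_{zy}>q'$, and select $y$ otherwise. This is a generalized median rule.
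\item[(b)] On the Condorcet cycle $\{xyz,yzx,zxy\}$, let $a,b,c$ be the shares of the three rankings, and fix positive $a^*,b^*,c^*$ with sum 1. Select $x$ if $a>a^*$ and $b<b^*$, select $y$ if $b>b^*$ and $c<c^*$, and select $z$ if $c>c^*$ and $a<a^*$. Equal thresholds give the Borda count, which is known to be strategy-proof on this domain \cite{BPT}.
\end{itemize}
In (b) we have $n_{xz}=a$ and $n_{xy}=1-b$. So, in both examples, an alternative wins on a convex region in which it meets one quota against each rival, and the wall between two regions is a vote between their two winners. We show that this picture is universal. The one new phenomenon on general domains is that an alternative may own several regions.

The results add to the literature in three ways. First, they show that the quotas in Moulin \cite{Mou}, Barber\`a, Sonnenschein and Zhou \cite{BSZ}, and Nehring and Puppe \cite{NP} come from strategy-proofness and anonymity alone. Second, they derive a form of independence of irrelevant alternatives, an axiom that Dasgupta and Maskin \cite{DM} impose alongside strategy-proofness. Third, they give a large-society impossibility under a purely local condition: it suffices that every four alternatives can be ranked freely.

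Section 2 states the results for a fixed number of agents, Section 3 treats large societies, and Section 4 discusses related work and the limits of the analysis. All proofs are in the Appendix.

\section{Quota result}

There are $n$ agents and a set $X$ of $m\geq2$ alternatives. The {\it domain} $D$ is any set of at least two strict rankings of $X$, which we call {\it types}. For $x\neq y$, let $S_{xy}\subseteq D$ be the set of types that prefer $x$ to $y$. A {\it rule} is a function $f:D^n\to X$. It is {\it strategy-proof} (SP) if no agent can obtain an alternative she prefers by misreporting her type. Equivalently, whenever one agent's switch from $s$ to $t$ changes the outcome from $x$ to $y\neq x$,
\begin{equation}\label{sp}
s\in S_{xy}\quad\mbox{and}\quad t\in S_{yx}.
\end{equation}

An {\it anonymous} rule depends only on how many agents report each type. We regard it as a function on the set $V$ of {\it profiles} $v\in\mathbb Z_{\geq0}^D$ with $\sum_tv_t=n$. For any $u\in\mathbb R^D$, put $u(S)=\sum_{t\in S}u_t$, and call $n_{xy}(u)=u(S_{xy})$ the {\it support} of $x$ against $y$. The distance $d(v,w)=\sum_t(v_t-w_t)^+$ is the least number of agents who must change their reports to turn $v$ into $w$. The {\it margin of victory} at $v$ is
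\[
M(v)=\min\{d(v,w)\mid w\in V,\ f(w)\neq f(v)\}.
\]

\begin{theorem}\label{main}
Let $f$ be a non-constant, anonymous and SP rule on any domain, and let $\kappa=6(m+1)$.
\begin{itemize}
\item[(a)] The set $\{v\in V\mid M(v)\geq\kappa\}$ is a disjoint union of {\em cells}. Each cell $C$ has a winner $x$ and integer quotas $(q_y)_{y\neq x}$ such that
\[
C=\{v\in V\mid n_{xy}(v)\geq q_y+\kappa\mbox{ for all }y\neq x\}
\]
and, for all $v\in C$,
\[
f(v)=x\qquad\mbox{and}\qquad M(v)=\min_{y\neq x}\big(n_{xy}(v)-q_y\big).
\]
\item[(b)] If $f(v)=x$, $M(v)>2m+2$, and $n_{xy}(v')\geq n_{xy}(v)$ for all $y\neq x$, then $f(v')=x$ and $M(v')\geq M(v)$.
\end{itemize}
\end{theorem}

The formula for $M$ says that the quotas are the true boundaries of the rule: the number of agents needed to defeat $x$ is exactly its smallest surplus over a quota. Part (b) says that a clear victory depends only on the winner's $m-1$ pairwise supports. It is much stronger than Maskin monotonicity, because the agents who support $x$ against $y$ may be entirely different at $v$ and at $v'$.

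\begin{corollary}\label{rich}
Let $f$ be as in Theorem \ref{main}, and suppose that each alternative is ranked first by some type. Then each alternative has at most one cell. Suppose also that, whenever more than half of the agents report the same ranking, $f$ selects its top. Then $f(v)=x$ whenever $n_{xy}(v)\geq\lfloor n/2\rfloor+\kappa$ for all $y\neq x$.
\end{corollary}

The cells contain almost all profiles, at a rate that does not depend on the number of types.

\begin{theorem}\label{rare}
Let $f$ be as in Theorem \ref{main}. Draw the agents' types independently from a distribution $\mu$ on $D$ such that $\mu(S_{xy})\geq\alpha>0$ whenever $S_{xy}\neq\emptyset$. Then, for every integer $r\geq1$,
\[
\Pr(M\leq r)\leq\frac{(rm+1)\sqrt m}{\alpha^2\sqrt n}.
\]
In particular, the profile lies in no cell with probability at most $9m^{5/2}/(\alpha^2\sqrt n)$.
\end{theorem}

The order $1/\sqrt n$ is attained by a majority vote between two alternatives. Two examples, verified in the Appendix, show that the qualifications in Theorem \ref{main} are needed.

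{\bf Example 1 (ties are arbitrary).} Let $h$ be {\it any} anonymous rule, manipulable or not, on a domain $D_0$. There is a domain with two copies $t^+,t^-$ of each $t\in D_0$, and an anonymous SP rule $f$ for twice as many agents, such that $f(v)=h((v_{t^+})_{t\in D_0})$ whenever $v_{t^+}=v_{t^-}$ for all $t$. These profiles have margin 1. Thus a description that also covered them on every domain would have to contain every anonymous rule. \hfill$\square$

{\bf Example 2 (several cells).} Decide three binary issues by majority, and admit six types, whose ideal points are all the combinations other than $000$ and $111$. Now merge the outcomes $000$ and $111$ into a single alternative. For suitable rankings the rule remains SP, and in large societies the merged alternative has more than one cell. \hfill$\square$

\section{SP rules in large societies}

We now fix $D$ and let the society grow. We first characterize the limits of SP rules, then apply the characterization to obtain an impossibility, and finally treat rules under which some agents are powerful.

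\subsection*{Quota tilings}

Let $\Delta$ be the open simplex of distributions on $D$ with full support, endowed with the uniform probability measure. Let $e_t$ be the unit vector of type $t$.

\begin{definition}
A {\em cell} with winner $x$ is a non-empty set $\{\nu\in\Delta\mid n_{xy}(\nu)>q_y\mbox{ for all }y\neq x\}$, where the $q_y$ are real numbers. A {\em wall} between two cells is the intersection of their closures, provided that it has codimension one. A {\em quota tiling} is a countable family of disjoint cells that covers $\Delta$ up to a null set and satisfies the following conditions.
\begin{itemize}
\item[(Q1)] Every line parallel to some $e_t-e_s$ meets only finitely many cells.
\item[(Q2)] Two cells that share a wall have different winners $x$ and $y$. The function $n_{xy}$ is constant on the wall and larger in the cell of $x$.
\end{itemize}
The {\em rule} $F$ of the tiling assigns to each point of a cell the winner of that cell.
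\end{definition}

Write $\Pr_\mu$ when types are drawn independently from $\mu$. The {\it influence} $\Inf_i^\mu(f)$ is the probability that the outcome changes when the type of agent $i$ is drawn afresh. A sequence of rules $f_j$ {\it converges} to $F$ if $\Pr_\mu(f_j=F(\mu))\to1$ for almost every $\mu\in\Delta$.

\begin{theorem}\label{limit}
Let $D$ be any domain.
\begin{itemize}
\item[(a)] Let $f_j$ be SP rules such that $\max_i\Inf_i^\mu(f_j)\to0$ for all $\mu$ in a dense subset of $\Delta$. Then a subsequence converges to the rule of a quota tiling. The hypothesis holds if the $f_j$ are anonymous and their numbers of agents tend to infinity.
\item[(b)] Conversely, for every quota tiling there are anonymous SP rules $f_n$, one for each number $n$ of agents, that converge to its rule.
\end{itemize}
\end{theorem}

\subsection*{Impossibility result}

A set of alternatives is {\it free} if the types in $D$ rank it in all possible ways.

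\begin{corollary}\label{four}
Suppose that every set of at most four alternatives is free. Then the rule of every quota tiling is, almost everywhere, either constant or a quota vote between two alternatives.
\end{corollary}

Free triples are not enough. With two binary issues and separable preferences, every triple is free, yet majority voting issue by issue has four cells. On the other hand, the condition is very weak. A set of $L$ random rankings violates it with probability at most $24\binom m4(23/24)^L$. So it holds for domains with only $O(\log m)$ rankings, in which almost no alternative is ever ranked first.

\subsection*{The structure of SP rules}

A {\it questionnaire of length $K$} asks at most $K$ agents for their types, where the next agent may depend on the earlier answers. Substituting the answers in $f$ leaves a {\it subrule} $g$ for the other agents. We say that $g$ is {\it $\varepsilon$-close} to $F$ if $\int_\Delta\Pr_\mu(g\neq F(\mu))\,d\mu\leq\varepsilon$.

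\begin{theorem}\label{two}
For every domain $D$, every $\pi\in\Delta$ and every $\varepsilon>0$, there is a number $K$ with the following property. Every SP rule on $D$, for any number of agents, has a questionnaire of length $K$ such that, if the answers are drawn independently from $\pi$, then with probability at least $1-\varepsilon$ the subrule is $\varepsilon$-close to the rule of a quota tiling.
\end{theorem}

Thus every SP rule is approximately described by two steps:
\begin{enumerate}
\item A number of agents that does not grow with the society reveal their preferences.
\item The others are counted anonymously, in pairwise votes arranged in a quota tiling.
\end{enumerate}
The tiling describes the subrule over the whole simplex, and not only near $\pi$. Under the hypothesis of Corollary \ref{four}, the second step has at most two outcomes.

\section{Conclusion}

Away from ties, anonymous strategy-proof rules have the same form on all strict domains. The domain only determines which systems of pairwise quotas fit together into a tiling.

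The closest general results restrict the domain. Nehring and Puppe \cite{NP} characterize voting by issues on rich generalized single-peaked domains. Aswal, Chatterji and Sen \cite{ACS} give sufficient conditions for dictatorship, and Chatterji and Zeng \cite{CZ} classify a family of path-connected domains. Farace \cite{Far} considers domains that contain a shortest path of adjacent swaps between any two of their rankings. There, every SP rule, even a random one, is a constant plus a non-negative combination of one-agent rules and two-alternative votes. These results also cover ties, which Example 1 shows cannot be done for arbitrary domains. Partitions of the simplex by hyperplanes appear in Xia and Conitzer \cite{XC} and in Mossel, Procaccia and R\'acz \cite{MPR}, where they are an assumption on the rule. Here the polyhedral form, and the directions of the hyperplanes, are conclusions.

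Several tools are borrowed. Lemma \ref{path} adapts the linear programming argument of Grinberg and Sevastyanov \cite{GS} for the Steinitz lemma, and the passage from local to global convexity follows the idea of the Tietze--Nakajima theorem. That small influences force a sharp threshold goes back to Russo \cite{Rus}; see Kalai \cite{Kal} and Kalai and Mossel \cite{KM} for social choice. We prove the version we need from Friedgut's theorem \cite{Fri}, in the manner of Dinur and Friedgut \cite{DF}. The proof of Theorem \ref{two} is an energy increment argument of the kind used in regularity lemmas.

The analysis has limits. Preferences are strict and the domain is common. With the personalized domains of \cite{AUV}, the results apply to any group of agents with the same domain once the other reports are fixed, but they do not describe how different groups interact. Theorem \ref{two} is approximate, gives no explicit value of $K$, and does not characterize the incentives of the questioned agents.

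\section*{Appendix}

Until the end of the proof of Theorem \ref{rare}, $f$ is non-constant, anonymous and SP. Fix $x\in X$ and put $k=m+1$. Let $U$ be the set of non-negative real vectors in $\mathbb R^D$ with sum $n$. On $U$, the distance $d$ is half the $\ell_1$ distance. For $u\in U$, define
\[
M_x(u)=\min\{d(u,w)\mid w\in V,\ f(w)\neq x\},
\]
and let $W(u)$ be the set of minimizers. For $v\in V$, $M_x(v)$ equals $M(v)$ if $f(v)=x$ and equals 0 otherwise. The functions $M_x$ and $n_{xy}$ are 1-Lipschitz for $d$. Given $w\in W(u)$, call a type $t$ {\it short} if $w_t<u_t$ and {\it long} if $w_t>u_t$.

Three lemmas prepare the proof of Theorem \ref{main}. The first uses anonymity to exchange the agents who overturn $x$.

\begin{lemma}\label{exch}
Let $u\in U$, let $T\subseteq D$ contain every type at which $u$ is not an integer, and suppose that $M_x(u)>|T|$. Let $w\in W(u)$ and $y=f(w)$.
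\begin{itemize}
\item[(a)] All short types belong to $S_{xy}$, and all long types belong to $S_{yx}$.
\item[(b)] If $s\in S_{xy}$ and $u_s>0$, there is $w'\in W(u)$ for which $s$ is short, the long types are those of $w$, and the short types in $T$ remain short.
\item[(c)] If $t\in S_{yx}$, there is $w'\in W(u)$ for which $t$ is long, the short types are those of $w$, and the long types in $T$ remain long.
\end{itemize}
\end{lemma}

\begin{proof}
There is a type $s^*$ with $u_{s^*}-w_{s^*}\geq1$, and with strict inequality if $s^*\in T$. Otherwise we would have $d(u,w)\leq|T|$. Likewise, there is $t^*$ with $w_{t^*}-u_{t^*}\geq1$, and with strict inequality if $t^*\in T$.

(a) If $s$ is short, the profile $w-e_{t^*}+e_s$ is strictly closer to $u$ than $w$, so its outcome is $x$. By (\ref{sp}), $s\in S_{xy}$. If $t$ is long, the same argument with $w-e_t+e_{s^*}$ gives $t\in S_{yx}$.

(b) If $s$ is already short, take $w'=w$. Otherwise $w_s=u_s\geq1$ by (a), and we take $w'=w-e_s+e_{s^*}$. Then $d(u,w')=d(u,w)$. If $f(w')=x$, then (\ref{sp}) gives $s\in S_{yx}$, which is false. So $w'\in W(u)$, and the other claims follow from the choice of $s^*$.

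(c) If $t$ is not already long, then $w_t=u_t$, and we take $w'=w-e_{t^*}+e_t$. Again $d(u,w')=d(u,w)$, and $f(w')=x$ would give $t\in S_{xy}$.
\end{proof}

The second lemma shows that the margin is locally bounded above by a single pairwise vote.

\begin{lemma}\label{local}
(a) Let $u$ and $T$ be as in Lemma \ref{exch}. There is $y\neq x$ such that
\begin{equation}\label{super}
M_x(u')\leq M_x(u)+n_{xy}(u')-n_{xy}(u)
\end{equation}
for all $u'\in U$ that are sufficiently close to $u$ and agree with $u$ outside $T$.

(b) If $u\in V$ and $M_x(u)>2m$, then a single alternative $y=y(u)$ works in (a) for all $T$ with $|T|\leq k$.
\end{lemma}

\begin{proof}
(a) Choose $w\in W(u)$ so that as many types in $T$ as possible are short or long, and let $y=f(w)$. By Lemma \ref{exch}(b,c), any other type $t\in T$ belongs to $S_{xy}$ and has $u_t=w_t=0$. Together with Lemma \ref{exch}(a), this gives $u'\geq w$ on $S_{xy}$ and $u'\leq w$ on $S_{yx}$ for every $u'$ as in the statement, including $u$. Hence $d(u',w)=n_{xy}(u')-n_{xy}(w)$, and (\ref{super}) follows.

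(b) For $B\subseteq D$, let $W_B$ be the set of $w\in W(u)$ for which all types in $B$ are long. Say that $B$ {\it excludes} $z\neq x$ if $B\cap S_{xz}\neq\emptyset$. Consider the sets $B$ that have $W_B\neq\emptyset$ and exclude at least $|B|$ alternatives; the empty set is one of them. Choose one that excludes the most alternatives. Then $|B|\leq m-1$.

We claim that $S_{xf(w)}$ is the same for all $w\in W_B$. If not, there are $w,w'\in W_B$, with outcomes $y$ and $z$, and a type $t\in S_{xz}\cap S_{yx}$. By Lemma \ref{exch}(a) for $w'$, $B$ does not exclude $z$. By Lemma \ref{exch}(c) for $w$, with $T=B$, the set $W_{B\cup\{t\}}$ is non-empty. Since $B\cup\{t\}$ excludes $z$, this contradicts the choice of $B$.

Now repeat the proof of (a) with $T\cup B$, which has at most $2m$ elements, and maximize over $W_B$. The exchanges stay in $W_B$. By the claim, the resulting function $n_{xy}$ does not depend on $T$.
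\end{proof}

The third lemma joins two profiles while keeping almost all coordinates integral. This is why $\kappa$ does not depend on $|D|$. A {\it straight path} is a continuous piecewise linear map $\gamma:[0,1]\to U$ such that $n_{xy}\circ\gamma$ is affine for every $y\neq x$ and, on each piece, all but at most $k$ coordinates are constant integers.

\begin{lemma}\label{path}
Any two profiles $v,v'\in V$ are joined by a straight path.
\end{lemma}

\begin{proof}
Assume $v\neq v'$, and write $v'-v=a_1+\dots+a_L$, where each $a_j$ is of the form $\pm e_t$ and no two terms cancel. For $z\in[0,1]^L$, put $u(z)=v+\sum_jz_ja_j$ and $\lambda(z)=\sum_jz_j/L$. Let $Z$ be the polytope of all $z$ for which $u(z)$ and $v+\lambda(z)(v'-v)$ have the same sum and the same $m-1$ supports $n_{xy}$. Then $u(Z)\subseteq U$.

The unique minimizer of $\lambda$ on $Z$ is $(0,\dots,0)$, and the unique maximizer is $(1,\dots,1)$. So these vertices are joined by a path of edges of $Z$ along which $\lambda$ strictly increases. Since $Z$ is cut out of the cube by $m$ equations, on each edge all but at most $m+1$ of the $z_j$ are constantly 0 or 1. Parametrize the path by $\lambda$ and take its image under $u$.
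\end{proof}

Any point $u$ of a straight path can be rounded to a profile $\tilde u\in V$ with $d(u,\tilde u)\leq k/2$. If we round a sequence of points of the path at consecutive distances below 1, we obtain a sequence of profiles from $v$ to $v'$ at consecutive distances at most $k$. We call it a {\it rounding} of the path.

\subsection*{Proof of Theorem \ref{main}}

{\it PART 1: The margin along a straight path.}

\begin{lemma}\label{conc}
Let $\gamma$ be a straight path from $v\in V$ to $v'\in V$, and let $g=M_x\circ\gamma$.
\begin{itemize}
\item[(a)] The function $g$ is concave on every interval on which $g>2k$.
\item[(b)] Let $c\geq0$ satisfy $n_{xy}(v')\geq n_{xy}(v)-c$ for all $y\neq x$. If $M_x(v)-c>2k$, then $g\geq M_x(v)-c$ on $[0,1]$.
\item[(c)] If $g>2k$ on $[0,1]$, then $n_{xy}(v)-M_x(v)\leq n_{xy}(v')-M_x(v')$ for $y=y(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $g$ is continuous and piecewise linear. Suppose that $g(\lambda)>2k$. Apply Lemma \ref{local}(a) at $\gamma(\lambda)$, with $T$ the set of at most $2k$ exceptional coordinates of the pieces that contain $\lambda$. Near $\lambda$, it bounds $g$ above by an affine function that equals $g$ at $\lambda$ and has slope $n_{xy}(v')-n_{xy}(v)$ for some $y$. So the slope of $g$ does not increase at $\lambda$, which gives (a). Moreover, as long as $g>2k$, the slope of $g$ is at least $-c$, which gives (b). Finally, by Lemma \ref{local}(b), the slope at $0$ is at most $n_{xy}(v')-n_{xy}(v)$ for $y=y(v)$. Concavity then gives (c).
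\end{proof}

Lemma \ref{conc}(b) with $c=0$ proves part (b) of the theorem.

{\it PART 2: An equivalence relation.}

Call two profiles {\it linked} if $M_x>2k$ along some straight path between them.

\begin{lemma}\label{link}
Suppose that $v$ and $v'$ are linked, and that $M_x(v)$ and $M_x(v')$ exceed $5k$. If $v''\in V$ and $d(v',v'')\leq k$, then $v$ and $v''$ are linked.
\end{lemma}

\begin{proof}
Let $\gamma$ link $v$ to $v'$. By concavity, $M_x>5k$ along $\gamma$. Let $\gamma'$ be any straight path from $v$ to $v''$, and put $u=\gamma(\lambda)$ and $u'=\gamma'(\lambda)$. The supports of $x$ at $u$ and $u'$ differ by at most $k$, so those at $\tilde u$ and $\tilde u'$ differ by at most $2k$. Since $M_x(\tilde u)>9k/2$, Lemma \ref{conc}(b) gives $M_x(\tilde u')>5k/2$. Hence $M_x(u')>2k$.
\end{proof}

Being linked is an equivalence relation on $V_x=\{v\in V\mid M_x(v)\geq6k\}$. Only transitivity needs proof. Let $v,v',v''\in V_x$, with $v$ linked to $v'$ and $v'$ linked to $v''$. By concavity, $M_x\geq6k$ along a straight path from $v'$ to $v''$, so $M_x\geq11k/2$ on a rounding of it. Applying Lemma \ref{link} step by step along this rounding links $v$ to $v''$.

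{\it PART 3: The equivalence classes are cells.}

Let $C$ be an equivalence class, and define
\[
q_y=\min_{v\in C}\big(n_{xy}(v)-M_x(v)\big),\qquad \ell(u)=\min_{y\neq x}\big(n_{xy}(u)-q_y\big).
\]
By definition, $M_x\leq\ell$ on $C$. Conversely, suppose that $v\in V$ is linked to every member of $C$. For $y=y(v)$, Lemma \ref{conc}(c) gives $n_{xy}(v)-M_x(v)\leq q_y$. Therefore
\begin{equation}\label{lower}
M_x(v)\geq\ell(v)\quad\mbox{whenever $v$ is linked to every member of $C$.}
\end{equation}
In particular, $M_x=\ell$ on $C$, and so $C\subseteq\{\ell\geq6k\}$.

For the opposite inclusion, let $u\in V$ satisfy $\ell(u)\geq6k$. Take a straight path from a member $v_0$ of $C$ to $u$, and a rounding $v_0,v_1,\dots,v_J=u$. Since $\ell$ is concave along the path, $\ell(v_j)\geq11k/2$ for all $j$. If $v_j$ is linked to every member of $C$, then $M_x(v_j)>5k$ by (\ref{lower}), and Lemma \ref{link} links $v_{j+1}$ to every member of $C$. By induction, $u$ is linked to every member of $C$. By (\ref{lower}), $u\in V_x$, and thus $u\in C$.

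Since $\kappa=6k$, the classes obtained for all $x\in X$ are the required cells. \hfill$\square$

\subsection*{Proof of Corollary \ref{rich}}

Let $t$ rank $x$ first. By Lemma \ref{conc}(b) with $c=0$, every $v\in V_x$ is linked to $ne_t$, and $ne_t\in V_x$. So there is at most one class.

For the second claim, let $h=\lfloor n/2\rfloor+\kappa$ and assume $h\leq n$, since otherwise there is nothing to prove. Given $y\neq x$, let $h$ agents report $t$ and let the others rank $y$ first. This profile has outcome $x$ and margin at least $\kappa$, so it lies in the cell of $x$. Hence $h\geq q_y+\kappa$ for every $y$, and the claim follows. \hfill$\square$

\subsection*{Proof of Theorem \ref{rare}}

Let $\nu=v/n$ be the empirical distribution of types. Let $\delta$ be the maximum of $|\nu(S)-\mu(S)|$ over all sets $S$ of the form $\bigcap_{y\in Y}S_{xy}$ or $\bigcap_{y\in Y}S_{yx}$, where $x\in X$ and $\emptyset\neq Y\subseteq X\setminus\{x\}$. There are at most $m2^m$ such sets. By Hoeffding's lemma and the usual maximal inequality,
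\[
\E\delta\leq\sqrt{\ln(m2^{m+1})/(2n)}\leq\sqrt{m/n}.
\]

{\it Influences.} Let $b_t(x)$ be the number of alternatives that $t$ ranks below $x$, and let $\bar b=\sum_t\mu_tb_t$. Let $o$ be the outcome, and let $o'$ be the outcome after the type $t_i$ of agent $i$ is redrawn. By SP, $b_{t_i}(o)-b_{t_i}(o')$ is non-negative, and it is at least 1 if $o\neq o'$. Moreover, $o'$ is independent of $t_i$ and has the same distribution as $o$. So every SP rule, anonymous or not, satisfies
\begin{equation}\label{inf}
\Inf_i^\mu(f)\leq\E\big[b_{t_i}(o)-\bar b(o)\big].
\end{equation}
For an anonymous rule, averaging over $i$ gives
\begin{equation}\label{anon}
\Inf_i^\mu(f)\leq\E\max_x\sum_{y\neq x}\big(\nu(S_{xy})-\mu(S_{xy})\big)\leq(m-1)\E\delta.
\end{equation}

{\it Moves.} Obtain $v'$ from $v$ by redrawing the type of a uniformly chosen agent. The pair $(v,v')$ is exchangeable, and given $v$, the move from $s$ to $t$ has probability $\nu_s\mu_t$. With $x=f(v)$, call the move {\it up} or {\it down} if $M_x(v')-M_x(v)$ is $1$ or $-1$, respectively. Put
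\[
Y=f(W(v)),\qquad S^+=\bigcap_{y\in Y}S_{xy},\qquad S^-=\bigcap_{y\in Y}S_{yx}.
\]
We apply Lemma \ref{exch} with $T=\emptyset$ to a move from $s$ to $t$, where $v_s\geq1$.
\begin{enumerate}
\item If $s\notin S^-$, then $s$ is short for some $w\in W(v)$. If $t\notin S^+$, then $t$ is long for some $w\in W(v)$. In either case the move does not increase the distance to $w$. So an up move requires $s\in S^-$ and $t\in S^+$.
\item Let $s\in S_{xy}$ for some $y\in Y$. Then $s$ is short for some $w\in W(v)$, whose outcome $z\in Y$ depends only on $v$ and $s$. Any $t\in S_{zx}$ can then be made long while $s$ stays short, so the move from $s$ to $t$ is down. In particular, every move from $S^+$ to $S^-$ is down.
\end{enumerate}
It follows that
\[
\Pr(\mbox{up}\mid v)-\Pr(\mbox{down}\mid v)\leq\nu(S^-)\mu(S^+)-\nu(S^+)\mu(S^-)\leq\delta.
\]
By Lemma \ref{exch}(a), the sets $S_{xy}$ and $S_{zx}$ in 2.\ are non-empty. So we also have $\Pr(\mbox{down}\mid v)\geq\alpha\,\nu(S_{xy})\geq\alpha^2-\delta$.

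{\it Summation.} Let $\Phi_j=\Pr(M(v)=j,\mbox{ down})$. By exchangeability, $\Pr(M(v)=j,\mbox{ up})=\Phi_{j+1}$, and thus $\Phi_{j+1}-\Phi_j\leq\E[\delta\,\mathbf 1_{M=j}]$. Since $\Phi_1$ is the influence of an agent, (\ref{anon}) gives $\Phi_j\leq m\E\delta$ for all $j$. Therefore
\[
\alpha^2\Pr(M\leq r)-\E\delta\leq\Phi_1+\dots+\Phi_r\leq rm\,\E\delta,
\]
which is the stated bound. For $r=\kappa-1$, we have $rm+1\leq9m^2$. \hfill$\square$

\subsection*{Proof of Theorem \ref{limit}}

We use the following form of Friedgut's theorem (\cite{Fri}; see \cite[Chapter 10]{OD} for general product spaces).
\begin{quote}
For all $a,I,\eta>0$ there is $K$ with the following property. If $\min_t\mu_t\geq a$, and the influences of the indicator of $A\subseteq D^n$ under $\mu$ sum to at most $I$, then some event $B$ that depends on at most $K$ agents satisfies $\Pr_\mu(A\triangle B)\leq\eta$.
\end{quote}
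Call $F:\Omega\to X$ {\it admissible} if $\Omega\subseteq\Delta$ is open and of full measure, $F$ is locally constant, and (\ref{sp}) holds whenever $F(\nu)=x\neq y=F(\nu')$ and $\nu'-\nu$ is a positive multiple of $e_t-e_s$. The last sentence of (a) follows from (\ref{anon}), whose proof does not use $\alpha$.

{\it PART 1: A subsequence converges to an admissible function.}

Fix a type $t$ and an alternative $x$. Let $A_j$ be the event that $t$ ranks the outcome of $f_j$ weakly above $x$, and let $H_j(\mu)=\Pr_\mu(A_j)$. By SP, $A_j$ is preserved when an agent switches to $t$. So $H_j$ is non-decreasing for the order in which $\mu\preceq\mu'$ means that $\mu'_s\leq\mu_s$ for all $s\neq t$. By Helly's selection argument, a subsequence converges to a monotone function $H$ at all continuity points of $H$. A monotone function of several variables is continuous almost everywhere.

We claim that $H(\mu)\in\{0,1\}$ at each continuity point $\mu$. Suppose that $H(\mu)>0$. In the given dense set, choose $\mu^0$ close to $\mu$ with $\mu^0_s>\mu_s$ for all $s\neq t$. Then $H_j(\mu^0)\geq\beta$ for some $\beta>0$ and all large $j$. Put $\mu^p=(1-p)\mu^0+pe_t$, and choose $c\in(0,1)$ with $\mu^c\preceq\mu$. Differentiating the product measure gives
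\[
\frac{d}{dp}H_j(\mu^p)=\frac1{1-p}\sum_i\Pr\nolimits_{\mu^p}\big(\mbox{$A_j$ fails, but holds if $i$ switches to $t$}\big)\geq\frac12\sum_i\Inf_i^{\mu^p}(\mathbf 1_{A_j}).
\]
Since $H_j$ takes values in $[0,1]$, these influences sum to at most $2/c$ for some $p_j\in[0,c]$. Fix $\eta>0$. Friedgut's theorem at $\mu^{p_j}$ gives an event $B_j$ with error at most $\eta$, which depends on a set $J_j$ of agents whose size is bounded in $j$.

Under $\mu^0$ all influences tend to zero. So conditioning on any reports of $J_j$ changes the probability of $A_j$ by $o(1)$, uniformly in those reports. For large $j$, all these conditional probabilities are therefore at least $\beta/2$. By monotonicity, the same holds under $\mu^{p_j}$. Hence $B_j$ fails with probability at most $2\eta/\beta$ under $\mu^{p_j}$, and
\[
H_j(\mu)\geq H_j(\mu^{p_j})\geq1-\eta-2\eta/\beta.
\]
As $\eta$ is arbitrary, $H(\mu)=1$, which proves the claim.

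By the claim and monotonicity, each continuity point has a neighborhood on which $H_j\to0$ or on which $H_j\to1$. Repeat this for every $x$, with the same $t$. We obtain an open set $\Omega$ of full measure and a locally constant $F:\Omega\to X$ with $\Pr_\mu(f_j=F(\mu))\to1$ for all $\mu\in\Omega$.

Finally, let $\nu,\nu'\in\Omega$ differ by a positive multiple of $e_t-e_s$, where $s$ and $t$ are now arbitrary. Couple the two random lists of types so that they differ only by agents who switch from $s$ to $t$. Apply (\ref{sp}) one agent at a time and use the transitivity of $s$ and $t$. This shows that $F$ is admissible.

{\it PART 2: Every admissible $F$ is a limit of anonymous SP rules.}

For almost every $\theta\in\Delta$, all the countably many points $(v+\theta)/(n+1)$, with $n\geq1$ and $v$ a profile of $n$ agents, belong to $\Omega$. Fix such a $\theta$ and define
\[
f_n(v)=F\Big(\frac{v+\theta}{n+1}\Big).
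\]
The rule $f_n$ is anonymous and satisfies (\ref{sp}). By the law of large numbers and local constancy, $f_n$ converges to $F$.

{\it PART 3: Every admissible $F$ is the rule of a quota tiling on $\Omega$.}

We may assume that $F$ is not constant. Let $\rho_x(\nu)$ be the $d$-distance from $\nu\in\Delta$ to the open set $\Omega\setminus F^{-1}(x)$. The open sets $\{\rho_x>0\}$ are disjoint, they cover $\Omega$, and $F=x$ on $\Omega\cap\{\rho_x>0\}$. We show that their connected components form a quota tiling.

The grids of PART 2 become dense in $\Delta$. So the margins of $f_n$ satisfy $M_x(v^n)/n\to\rho_x(\nu)$ whenever $v^n/n\to\nu$. Suppose that $\rho_x(\nu)>0$. For large $n$, Theorem \ref{main} places $v^n$ in a cell of $f_n$ with winner $x$, whose quotas $q^n_y$ lie in $[-n,n]$. Pass to a subsequence with $q_y^n/n\to q_y$ for all $y$, and let $\ell=\min_y(n_{xy}-q_y)$. Then $\ell(\nu)=\rho_x(\nu)>0$. If $\ell(\nu')>0$, profiles that approximate $\nu'$ eventually lie in the same cells, so $\rho_x(\nu')=\ell(\nu')$. Thus $\rho_x$ is positive on the convex open set $\{\nu'\in\Delta\mid\ell(\nu')>0\}$ and vanishes on its boundary in $\Delta$. This set is therefore the component of $\nu$, and it is a cell.

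Extend $F$ to the union of these cells. It remains admissible, since a small generic translation moves any two points into $\Omega$ without changing their cells.

For (Q1), suppose that a line parallel to $e_t-e_s$ meets cells with winner $x$ at $\nu$ and $\nu'$. No point near the segment $[\nu,\nu']$ can have a winner $y\neq x$. Indeed, it would lie on a parallel segment between two points with winner $x$, which would put $s$ in both $S_{xy}$ and $S_{yx}$. So $\rho_x>0$ on $[\nu,\nu']$, and the two cells coincide. Hence {\it the line meets at most one cell for each winner}.

For (Q2), note that near a generic point of a wall, the two cells fill the two sides of a hyperplane. Their winners $x$ and $y$ differ, since otherwise $\rho_x$ would be positive at that point. Let $\xi\in\mathbb R^D$ be a normal that points into the cell of $x$; it is not a constant vector. If $\xi_s>\xi_t$, the direction $e_t-e_s$ crosses the wall from $x$ to $y$, so $s\in S_{xy}$ and $t\in S_{yx}$. Therefore $\xi$ takes exactly two values, and it takes the larger one exactly on $S_{xy}$. This is (Q2). PARTS 1 and 3 prove (a).

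{\it PART 4: The rule of a quota tiling is admissible.}

Take two points in cells whose difference is a positive multiple of $e_t-e_s$, and translate the segment between them by a small generic vector. The segment is then covered by cells up to a set of length zero. It avoids every intersection of two closed cells that has codimension at least two, and it meets walls only transversally. By (Q1), it passes through finitely many cells, with winners $x_0,\dots,x_J$, and consecutive cells meet at a wall. By (Q2), $n_{x_jx_{j+1}}$ decreases along the segment. So $s$ prefers $x_j$ to $x_{j+1}$, and $t$ prefers $x_{j+1}$ to $x_j$. Transitivity gives admissibility, and PART 2 then proves (b). \hfill$\square$

\subsection*{Proof of Corollary \ref{four}}

The rule $F$ is admissible by PART 4 above, so we may work with the cells constructed in PART 3. Let $C$ be a cell with winner $x$. Call a facet of its closure {\it inner} if it meets $\Delta$. An inner facet lies in a hyperplane $n_{xy}=q_y$.

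\begin{enumerate}
\item {\it A single cell $C_y$, with winner $y$, borders the whole of this facet.}

Take a point just beyond the relative interior of the facet, in a cell with winner $y'$. For all $s\in S_{xy}$ and $t\in S_{yx}$, moving in the direction $e_s-e_t$ leads into $C$. Since such a line meets at most one cell with winner $x$, we have $y'\neq x$. Admissibility then gives $S_{xy'}=S_{xy}$. As triples are free, $y'=y$. So $\rho_y>0$ on a connected one-sided neighborhood of the relative interior of the facet, and this neighborhood lies in one cell.

\item {\it No face of $C$ of codimension two meets $\Delta$.}

Suppose that such a face $G$ does. It is the intersection of two inner facets, in $n_{xy}=q_y$ and $n_{xz}=q_z$. Let $p\in\Delta$ lie in the relative interior of $G$. The closure of $C_y$ contains $G$. So, if the quota of $C_y$ against some $w$ is tight at $p$, it is tight on all of $G$, and $n_{yw}$ is an affine function of $n_{xy}$ and $n_{xz}$. This is impossible for $w\neq x$. Indeed, since $\{x,y,z,w\}$ is free, there are two types whose rankings of this set differ only by an adjacent swap of $y$ and $w$. Hence $C_y$ contains all points near $p$ with $n_{xy}<q_y$. Likewise, $C_z$ contains all points near $p$ with $n_{xz}<q_z$. The two cells overlap, which is a contradiction.

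\item {\it The cell $C$ has at most one inner facet.}

Suppose that it has two, for $y$ and $z$. By 2., each contains the entire intersection of its hyperplane with $\Delta$. Some type $t$ ranks $x$ below both $y$ and $z$, so points near $e_t$ violate both quotas. A generic segment from $C$ to such a point crosses the two hyperplanes at different points. The second crossing lies outside the closure of $C$, which is a contradiction.
\end{enumerate}
So either $C=\Delta$, or $C$ and $C_y$ are the two sides of the hyperplane $n_{xy}=q_y$. \hfill$\square$

\subsection*{Proof of Theorem \ref{two}}

Fix a dense sequence $\mu^1,\mu^2,\dots$ in $\Delta$. Call a rule {\it $j$-regular} if all its influences under $\mu^1,\dots,\mu^j$ are at most $1/j$. There is $j^*$ such that every $j^*$-regular SP rule is $\varepsilon$-close to the rule of a quota tiling. Otherwise, a sequence of counterexamples would contradict Theorem \ref{limit}(a) and dominated convergence. Note that subrules of SP rules are SP.

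\begin{lemma}\label{reg}
For all $j$ and $\eta>0$ there is $L$ such that, in any SP rule, the reports of at most $L$ agents can be fixed so that all influences of the subrule under $\mu^1,\dots,\mu^j$ are at most $\eta$.
\end{lemma}

\begin{proof}
Consider first a single distribution $\mu$. Let $\varphi\in\mathbb R^X$ be the distribution of the outcome, and let $\varphi^t$ be its distribution given that agent $i$ reports $t$. The right-hand side of (\ref{inf}) equals $\sum_t\mu_t\,b_t\cdot(\varphi^t-\varphi)$. By the Cauchy--Schwarz inequality,
\[
\Inf_i^\mu(f)^2\leq m^3\sum_t\mu_t\|\varphi^t-\varphi\|_2^2=m^3\Big(\sum_t\mu_t\|\varphi^t\|_2^2-\|\varphi\|_2^2\Big).
\]
If this influence exceeds $\eta$, some report of agent $i$ increases $\|\varphi\|_2^2$ by more than $\eta^2/m^3$. Since $\|\varphi\|_2^2\leq1$, we can fix such a report at most $L_0=\lceil m^3/\eta^2\rceil$ times.

Now proceed by induction on $j$. Let $a$ be the smallest coordinate of $\mu^1,\dots,\mu^j$. Fixing one report multiplies the influences of the other agents by at most $1/a$. First make the influences under $\mu^1,\dots,\mu^{j-1}$ at most $\eta a^{L_0}$. Then fix at most $L_0$ further reports to deal with $\mu^j$.
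\end{proof}

Take $L$ from Lemma \ref{reg} for $j=j^*$ and $\eta=1/j^*$. The questionnaire proceeds in rounds. If the current subrule is $j^*$-regular, it stops. Otherwise it questions the agents that Lemma \ref{reg} provides for this subrule. They give the desired answers with probability at least $\sigma=(\min_t\pi_t)^L$. Choose $R$ with $(1-\sigma)^R\leq\varepsilon$, allow at most $R$ rounds, and put $K=RL$. \hfill$\square$

\section*{Calculations of Example 1}

Let $h$ have $n_0$ agents and alternatives $X_0$, and let $n=2n_0$. Define the sets of types $I_0=\{t^+\mid t\in D_0\}$ and, for each $t\in D_0$, $I_t=\{t^+\}\cup\{s^-\mid s\neq t\}$. Any two types are separated by one of these sets. Let $\sigma(v)$ be the vector with entries $\sigma_j(v)=\operatorname{sign}(v(I_j)-n_0)$. Then $\sigma(v)=0$ if and only if $v_{t^+}=v_{t^-}$ for all $t$.

The alternatives are the non-zero sign vectors and the elements of $X_0$. Type $\tau$ gives a sign vector the score $\sum_{j:\tau\in I_j}\sigma_j-\sum_{j:\tau\notin I_j}\sigma_j$, and gives each element of $X_0$ the score 0. It ranks alternatives by score, with ties broken so that $t^+$ and $t^-$ order $X_0$ as $t$ does. Let $f(v)=\sigma(v)$ if $\sigma(v)\neq0$, and let $f(v)=h((v_{t^+})_t)$ otherwise.

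A misreport moves every count $v(I_j)$ weakly against the agent, and moves at least one count strictly. If the sign vector changes, her score falls. If it does not change, it is non-zero, and the outcome is the same. So $f$ is SP.

\section*{Calculations of Example 2}

For a type $t\in\{0,1\}^3\setminus\{000,111\}$, place $a$ weakly above $b$ if $a$ agrees with $t$ on every issue on which $b$ does. In this partial order, $000$ and $111$ are incomparable. Merging them therefore creates no cycle, and the resulting relation extends to a strict ranking of the seven alternatives. For odd $n$, a misreport moves the majority outcome weakly down in the agent's partial order. So the merged rule is SP.

Spread the agents evenly over $100,010,001$, or evenly over $011,101,110$. Both profiles elect the merged alternative with a margin of about $n/6$. If they lay in one cell, the formula in Theorem \ref{main}(a) would give a margin of about $n/6$ or more to the profiles near their midpoint. But these profiles are nearly tied on every issue, and their margin is bounded independently of $n$.

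\end{document}
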